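\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cSbar}{\overline{\mathcal{S}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\title[Stable blowup by the maximum principle]{A maximum principle construction of a stable blowup solution for a non-scaling invariant heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Duong, Nguyen and Zaag proved that the equation
\[
\partial_t u=\Delta u+|u|^{p-1}u\ln^\alpha(u^2+2),\qquad x\in\R^n,\quad p>1,\quad \alpha\in\R,
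\]
has a solution which blows up at a single point with an explicit profile. We give a short proof of their theorem, including the rate of convergence, the final profile and the stability. We take as unknown the time $v$ that the associated ODE needs to blow up from the value $u$. The maximum principle keeps the Hessian of $v$ close to $\frac{p-1}{2p|\ln v|}$ times the identity, and the profiles then follow from Taylor's formula. The initial data are explicit. No spectral analysis, modulation, energy estimate or topological argument is needed.
\end{abstract}

\maketitle

\section{Introduction.}

This paper deals with the Cauchy problem
\begin{equation}\label{eq:u}
\partial_t u=\Delta u+F(u),\qquad u(0)=u_0\in L^\infty(\R^n),
\end{equation}
for the nonlinearity
\[
F(u)=|u|^{p-1}u\ln^\alpha(u^2+2),\qquad p>1,\quad\alpha\in\R .
\]
The problem has a unique solution on a maximal interval $[0,T)$. When $T$ is finite, $\|u(t)\|_{L^\infty}\to\infty$ as $t\to T$, and $u$ is said to blow up at time $T$. A blowup point is a point $a$ such that $u$ is unbounded in every neighborhood of $(a,T)$.

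For $\alpha=0$ the equation has a scaling invariance. In that case, solutions having a profile in the variable $x/\sqrt{(T-t)|\ln(T-t)|}$ were obtained by Herrero and Vel\'azquez \cite{HV} and by Bricmont and Kupiainen \cite{BK}, and Merle and Zaag \cite{MZ} proved that this behavior is stable. Duong, Nguyen and Zaag \cite{DNZ} carried the method of \cite{BK,MZ} over to all $\alpha\in\R$. They linearize around the profile in similarity variables and split the remainder into five components. Three of them are controlled by a differential inequality and by kernel estimates for the linearized operator, and the other two by a degree argument. The final profile requires a further local analysis.

Two other approaches have been developed since. Hou, Nguyen and Wang \cite{HNW} treat the nonlinearity $u^2$ by modulation and weighted energy estimates of high order, without spectral or topological arguments; see \cite{CHNW} for the Ginzburg--Landau equation. For radially nonincreasing solutions, Souplet \cite{S} simplified the case of a pure power, and Chabi and Souplet \cite{CS} and Chabi \cite{C} found the profile for large classes of nonlinearities which contain $F$. These last results have an $o(1)$ error and assume that $p$ is Sobolev subcritical or that $\partial_tu\ge0$. Their upper bound on $u$ uses the maximum principle, while their lower bound rests on a center manifold type analysis in similarity variables.

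Our aim is to show that the maximum principle gives both bounds at once, with a rate and without symmetry. In this way we reprove the main result of \cite{DNZ}.

\begin{theorem}[Existence of a solution with a prescribed profile]\label{th:ex}
Let $n\ge1$, $p>1$ and $\alpha\in\R$. For some $u_0\in L^\infty(\R^n)$, the solution of \eqref{eq:u} blows up at a time $T\in(0,1)$, has the origin as its only blowup point, and satisfies the following.
\begin{itemize}
\item[$(i)$] Let $\psi$ be the positive solution of $\psi'=F(\psi)$ which blows up at time $T$, and let
\[
f_0(z)=\Big(1+\frac{p-1}{4p}|z|^2\Big)^{-\frac1{p-1}} .
\]
There is $C_0>0$ such that, for all $t\in[0,T)$,
\begin{equation}\label{eq:profile}
\left\|\frac{u(\cdot,t)}{\psi(t)}-f_0\left(\frac{\cdot}{\sqrt{(T-t)|\ln(T-t)|}}\right)\right\|_{L^\infty(\R^n)}
\le\frac{C_0}{\sqrt{|\ln(T-t)|}} .
\end{equation}
\item[$(ii)$] As $t\to T$, $u(t)$ converges locally uniformly in $\R^n\setminus\{0\}$ to a function $u^*\in C^2(\R^n\setminus\{0\})$, and
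\begin{equation}\label{eq:final}
u^*(x)\sim\left[\frac{(p-1)^2|x|^2}{8p|\ln|x||}\right]^{-\frac1{p-1}}
\left(\frac{4|\ln|x||}{p-1}\right)^{-\frac\alpha{p-1}}\quad\text{as }x\to0 .
\end{equation}
\end{itemize}
\end{theorem}

Our conditions on the initial data are open, so the stability statement of \cite{DNZ} comes at little extra cost.

\begin{theorem}[Stability]\label{th:st}
Let $\hat u$ be the solution constructed in the proof of Theorem \ref{th:ex}, and $\hat T$ its blowup time. If $u_0$ is close enough to $\hat u(0)$ in $L^\infty(\R^n)$, then the solution of \eqref{eq:u} blows up at a finite time $T(u_0)$ and at exactly one point $a(u_0)$, and $u(\cdot+a(u_0),t)$ satisfies $(i)$ and $(ii)$. Furthermore, $(T(u_0),a(u_0))\to(\hat T,0)$ as $u_0\to\hat u(0)$ in $L^\infty(\R^n)$.
\end{theorem}

\begin{remark}[Origin of the ideas]
The unknown $v=\int_u^\infty d\xi/F(\xi)$ is classical; it is used systematically in \cite{FI,CS,C}. Bounding a blowup profile by applying the maximum principle to a derivative of the solution is due to Friedman and McLeod \cite{FM}. The sharp logarithmic form of their inequality appears in \cite{GP,S,CS}, and it is the closest antecedent of our argument: it amounts to a lower bound of order $1/|\ln v|$ on $\partial_rv/r$ for radial solutions. Preserving a matrix inequality by looking at a first touching eigenvector is Hamilton's device \cite{H}. What we add is the two-sided inequality \eqref{S3} below, in which a gradient term makes the argument close in both directions.
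\end{remark}

\begin{remark}
We use no result of the papers quoted above, only the basic parabolic theory recalled in Section \ref{sec:facts}. The case of several blowup points, mentioned as a corollary in \cite{DNZ}, is not considered here.
\end{remark}

\section{Formulation of the problem.}

For $u>0$ we set
\[
G(u)=\int_u^\infty\frac{d\xi}{F(\xi)} .
\]
Since $p>1$, $G$ is a decreasing diffeomorphism of $(0,\infty)$. Its inverse $g$ satisfies $g'=-F(g)$, and $\psi(t)=g(T-t)$. If $u$ is a positive solution of \eqref{eq:u}, then $v=G(u)$ solves
\begin{equation}\label{eq:v}
\partial_tv=\Delta v-1-k(v)|\nabla v|^2,\qquad k(v)=F'(g(v)),
\end{equation}
and $u$ blows up where $v$ reaches $0$. Wherever $v<1$, we use the notation
\[
\beta=\frac{p-1}{2p}\in\Big(0,\frac12\Big),\qquad
\ell=\ell(v)=\frac1{|\ln v|},\qquad q=\frac{|\nabla v|^2}{v} .
\]
Note that $v\ell'(v)=\ell^2$. By Lemma \ref{lem:ode}, we have for $0<v\le1/e$
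\begin{equation}\label{eq:k}
vk(v)=\frac1{2\beta}+O(\ell),\qquad v^2k'(v)=O(1),\qquad v^3k''(v)=O(1).
\end{equation}
Thus $\alpha$ only affects error terms in \eqref{eq:v}.

\subsection{A formal approach.}
This subsection is a motivation and is not used in the proofs. If $v$ is flat enough, \eqref{eq:v} reads $\partial_tv\approx-1$, so that $v\approx T-t$ at the minimum point of $v$. Suppose that $D^2v=\mu(t)I$ at this point. Differentiating \eqref{eq:v} twice and dropping the diffusion, we find
\[
\mu'\approx-\frac{\mu^2}{\beta(T-t)},\qquad\text{hence}\qquad \mu\approx\frac{\beta}{|\ln(T-t)|}\approx\beta\ell .
\]
This suggests $v\approx T-t+\frac{\beta|x|^2}{2|\ln(T-t)|}$, which corresponds to the profile $f_0$.

We therefore try to keep $D^2v$ close to $\beta\ell I$. Two solutions of the ODE for $\mu$ differ by $O(\ell^2)$, so a tube of width $\ell^{3/2}$ around $\beta\ell$ shrinks slowly enough to trap them. Away from the minimum point, the equation for $D^2v$ contains further terms, of size $\ell q/v$. Now $\nabla v$ hardly moves while $v$ decreases at unit speed, so $\partial_t(\ell q)\approx\ell q/v$. Widening the tube by a large multiple of $\ell q$ should then absorb these terms, whatever their sign.

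\subsection{Notation and standard facts.}\label{sec:facts}
The constant $C$ and the constants in $O(\cdot)$ depend only on $n$, $p$ and $\alpha$. Matrices carry the operator norm, and $v_e=e\cdot\nabla v$ for a fixed vector $e$. We denote by $X$ the set of smooth functions on $\R^n$ which are bounded together with each derivative and have a positive infimum.

Since $F$ is $C^1$ on $\R$, and smooth and positive on $(0,\infty)$, the following textbook facts apply (see \cite{QS}).
\begin{itemize}
\item[-] The comparison principle holds for bounded sub- and supersolutions. In particular, $u\ge\inf u_0$ when $\inf u_0>0$.
\item[-] If $\inf u_0>0$, then $u(t)\in X$ for $0<t<T$. If $u_0\in X$, then $u$ is smooth with bounded derivatives on $\R^n\times[0,t_0]$ for every $t_0<T$.
\item[-] If $u$ lies between two positive constants on $\Omega\times(0,T)$, with $\Omega$ open and $T<\infty$, then each derivative of $u$ is bounded on $\Omega'\times[T/2,T)$ for $\Omega'\Subset\Omega$.
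\item[-] If $\hat u_0\in X$, $0<t_0<T(\hat u_0)$ and $u_0\to\hat u_0$ in $L^\infty$, then eventually $T(u_0)>t_0$, and $u(t_0)\to\hat u(t_0)$ in the norm of $C^3(\R^n)$.
\end{itemize}

\section{Proof of the theorems assuming a trapping result.}

We first define the set in which the solution will be trapped, and the initial data. We then state the trapping result and deduce both theorems from it. Its proof is given in Section \ref{sec:trap}.

\begin{definition}[The trapping set]
Let $K\ge1$, $0<\delta\le1/e$ and $R>0$. A function $u\in X$ belongs to $\cS$ if $v=G(u)$ satisfies, on the closed ball $\overline B_R=\{|x|\le R\}$,
\begin{align}
v&<\delta,\label{S1}\\
q&<2\ell,\label{S2}\\
|D^2v-\beta\ell I|&<b,\qquad\text{where}\quad b=\ell^{3/2}+K\ell q.\label{S3}
\end{align}
We write $u\in\cSbar$ if these inequalities hold with $\le$ in place of $<$.
\end{definition}

We always take $\delta$ so small, depending on $K$, that any solution with $u(t)\in\cSbar$ satisfies at time $t$, on $\overline B_R$,
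\begin{equation}\label{eq:basic}
b\le2\ell^{3/2},\qquad 0\le D^2v\le\ell I,\qquad|\partial_tv+1|\le C\ell\le\frac12 .
\end{equation}
This is possible because $\ell\le\ell(\delta)$. Indeed, the first bound holds if $2K\ell^{1/2}\le1$, and the second then holds if $2\ell^{1/2}\le\beta$. The third follows from \eqref{eq:k}, since \eqref{eq:v} gives $|\partial_tv+1|\le n\ell+|vk(v)|\,q$.

Given $R<1/2$, fix a smooth radial function $\zeta$ which equals $|x|^2$ on $\overline B_R$, lies in $[R^2,2R^2]$ elsewhere, and is constant for $|x|\ge2R$. Our initial data are
\begin{equation}\label{eq:data}
U_\eps(x)=g\left(\frac{p-1}{4p}\,\frac{\eps+\zeta(x)}{|\ln(\eps+\zeta(x))|}\right),\qquad 0<\eps\le R^2 .
\end{equation}
They belong to $X$. The same formula with $\eps=0$ defines a smooth function $U_0$ on $\R^n\setminus\{0\}$.

\begin{proposition}[Properties of the initial data]\label{pr:data}
Given $K$ and $\delta$, there is $R\in(0,1/2)$ such that $U_\eps\in\cS$ for $0<\eps\le R^2$, and such that $G(U_0)$ satisfies \eqref{S1}--\eqref{S3} on the sphere $|x|=R$.
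\end{proposition}

\begin{proof}
Let $|x|\le R$ and $0\le\eps\le R^2$, with $\sigma=\eps+|x|^2>0$. Put $\lambda=1/|\ln\sigma|$, which tends to $0$ uniformly as $R\to0$. For $v=G(U_\eps)=\frac\beta2\sigma\lambda$, we compute
\[
\nabla v=\beta(\lambda+\lambda^2)x,\qquad D^2v=\beta\lambda I+O(\lambda^2),\qquad q\le2\beta\lambda(1+\lambda)^2 .
\]
Moreover $\frac1\ell=\frac1\lambda+\ln\frac2{\beta\lambda}$, so $\ell=\lambda+O(\lambda^2|\ln\lambda|)$ and $D^2v-\beta\ell I=O(\lambda^2|\ln\lambda|)=o(\ell^{3/2})$. The three inequalities follow for small $R$.
\end{proof}

We write $E=\{|x|\ge R/2\}$. The central statement of the paper is the following.

\begin{proposition}[The solution stays in $\cS$]\label{pr:trap}
One can choose $K$ and $\delta$, then $R$ as in Proposition \ref{pr:data}, and finally $\eta\in(0,1/8]$, so that the following holds. If
\begin{equation}\label{eq:H}
u_0\in\cS,\qquad G(u_0(0))<\eta,\qquad\|u_0-U_0\|_{C^3(E)}<\eta,
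\end{equation}
then $T\le2\eta$, $u(t)\in\cS$ for all $t\in[0,T)$, and $u$ is bounded on $E\times[0,T)$.
\end{proposition}

\begin{proof}[\textbf{Proof of Theorem \ref{th:ex}}]
We prove the following claim: \emph{if $u_0$ satisfies \eqref{eq:H}, then $u$ has exactly one blowup point $a$, and $u(\cdot+a,t)$ satisfies $(i)$ and $(ii)$.} This is enough. Indeed, $G(U_\eps(0))\to0$ and $U_\eps\to U_0$ in $C^3(E)$ as $\eps\to0$, so $u_0=U_\eps$ satisfies \eqref{eq:H} for small $\eps>0$. The corresponding solution is even, which forces $a=0$.

We write $\tau=T-t$ and $s=|\ln\tau|$.

\medskip
\noindent\emph{Step 1: The point $a$.}
By \eqref{eq:basic}, $v(t)$ decreases uniformly on $\overline B_R$, as $t\to T$, to a continuous convex function $v^*\ge0$. Since $\ell$ also decreases in time, integrating the last bound of \eqref{eq:basic} over $(t,T)$ gives
\begin{equation}\label{eq:time}
|v(x,t)-v^*(x)-\tau|\le C\tau\,\ell(v(x,t))\le\frac\tau2,\qquad x\in\overline B_R .
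\end{equation}
The solution $u$ blows up but stays bounded on $E$. Hence $v^*(a)=0$ for some $a$ with $|a|<R/2$.

\medskip
\noindent\emph{Step 2: Taylor expansion at $a$.}
Let $t$ be close to $T$, write $x=a+z\sqrt{\tau s}$, and consider the ball $|z|\le s^p$, which is contained in $B_R$. We have $v\ge\tau/2$ and $v(a,t)\le3\tau/2$ by \eqref{eq:time}, and $|\nabla\sqrt v|=\frac12\sqrt q\le1$. Hence $\tau/2\le v\le C\tau s^{2p+1}$ on this ball. With \eqref{S3} and \eqref{eq:basic}, this gives
\begin{equation}\label{eq:ball}
|\ln(v/\tau)|\le C\ln s,\qquad \ell=\frac1s+O\Big(\frac{\ln s}{s^2}\Big),\qquad D^2v=\frac\beta sI+O(s^{-3/2}).
\end{equation}
Going back to \eqref{eq:time}, we get $v(a,t)=\tau(1+O(1/s))$, and $v\ge\tau(1-C/s)$ on the whole ball. With $\xi=\sqrt{s/\tau}\,\nabla v(a,t)$, Taylor's formula now yields
\[
1-\frac Cs\le\frac{v(x,t)}\tau=1+O\Big(\frac1s\Big)+\xi\cdot z+\Big(\frac\beta2+O(s^{-1/2})\Big)|z|^2 .
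\]
Taking $z$ of length $s^{-1/2}$ in the direction opposite to $\xi$, we find $|\xi|\le Cs^{-1/2}$. Therefore
\begin{equation}\label{eq:vprofile}
\frac{v(x,t)}\tau=\Big(1+\frac\beta2|z|^2\Big)\big(1+O(s^{-1/2})\big),\qquad|z|\le s^p .
\end{equation}

\medskip
\noindent\emph{Step 3: Proof of $(i)$.}
For $|z|\le s^p$, we integrate \eqref{eq:g1} between $\tau$ and $v(x,t)$ and use \eqref{eq:ball}:
\[
\ln\frac{u(x,t)}{\psi(t)}=\ln\frac{g(v)}{g(\tau)}=-\frac1{p-1}\ln\frac v\tau+O\Big(\frac{\ln s}s\Big).
\]
By \eqref{eq:vprofile}, it follows that $u/\psi=f_0(z)(1+O(s^{-1/2}))$ in this region.

For $|z|\ge s^p$ we have $f_0(z)\le Cs^{-2}$, and the same bound holds for $u/\psi$. To see this when $x\in\overline B_R$, let $x'$ be the point of the segment $[a,x]$ at which $|z|=s^p$. Then $v(x',t)>v(a,t)$ by \eqref{eq:vprofile}, so $v(x,t)\ge v(x',t)$ by convexity. Thus $0<u(x,t)\le u(x',t)\le Cs^{-2}\psi(t)$. When $|x|>R$, it suffices to note that $u$ is bounded there, while $\psi(t)=g(e^{-s})$ grows exponentially in $s$ by \eqref{eq:g2}.

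This proves \eqref{eq:profile} for $u(\cdot+a,t)$ when $t$ is close to $T$. For the remaining times, both $s$ and the left-hand side are bounded, and we enlarge $C_0$.

\medskip
\noindent\emph{Step 4: Proof of $(ii)$.}
Given $x\ne a$ close to $a$, choose $t$ such that $\tau s=|x-a|^2$. Then $|z|=1$, and $s\sim2|\ln|x-a||$ as $x\to a$. By \eqref{eq:time}--\eqref{eq:vprofile},
\begin{equation}\label{eq:vfinal}
v^*(x)=v(x,t)-\tau+O\Big(\frac\tau s\Big)=\frac\beta2\tau\big(1+O(s^{-1/2})\big)\sim\frac{(p-1)|x-a|^2}{8p|\ln|x-a||}.
\end{equation}
In particular $a$ is an isolated zero of $v^*$. The zero set of $v^*$ is convex, so it equals $\{a\}$. Now $u\le g(v^*)$ on $\overline B_R\setminus\{a\}$ and $u$ is bounded on $E$, so $a$ is the only blowup point. By interior regularity, $u(t)$ converges in $C^2_{\rm loc}(\R^n\setminus\{a\})$ to a function $u^*$, which equals $g(v^*)$ near $a$. Inserting \eqref{eq:vfinal} and $|\ln v^*(x)|\sim2|\ln|x-a||$ into \eqref{eq:g2}, we obtain \eqref{eq:final} for $u^*(\cdot+a)$.
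\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:st}}]
The conditions \eqref{eq:H} define an open subset of $X$ for the $C^3(\R^n)$ norm. Hence $\hat u(t_0)$ satisfies them for some small $t_0>0$, and so does $u(t_0)$ when $u_0$ is close to $\hat u(0)$ in $L^\infty$. We apply the claim of the previous proof from time $t_0$. This gives $T=T(u_0)$, $a=a(u_0)$, and the properties $(i)$ and $(ii)$, after enlarging $C_0$ to cover $[0,t_0]$.

Now fix $t\in(t_0,\hat T)$ and let $u_0\to\hat u(0)$. Eventually $T>t$, and $v(t)\to\hat v(t)=G(\hat u(t))$ uniformly. By \eqref{eq:time},
\[
0<T-t\le2v(0,t)\longrightarrow2\hat v(0,t)\le3(\hat T-t).
\]
As $t$ is arbitrary, $T\to\hat T$. Also $|a|<R/2$ and $v(a,t)\le\frac32(T-t)$. Any limit point $a'$ of $a(u_0)$ thus satisfies $\hat v(a',t)\le\frac32(\hat T-t)$ for all $t\in(t_0,\hat T)$. It is therefore a blowup point of $\hat u$, that is, $a'=0$.
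\end{proof}

\section{Proof of Proposition \ref{pr:trap}.}\label{sec:trap}

We first compute how the three quantities in \eqref{S3} evolve. We then show that the solution cannot leave $\cS$, either on the sphere $|x|=R$ or inside the ball.

\subsection{A priori estimates.}
Given a solution $v$ of \eqref{eq:v}, we introduce the linear parabolic operator
\[
\cP=\partial_t-\Delta+2k(v)\nabla v\cdot\nabla .
\]

\begin{lemma}[Evolution of the Hessian and of the barrier]\label{lem:P}
Suppose that $u(t)\in\cSbar$. Then, in $B_R$ and at time $t$, for $\gamma\in\{1,\frac32\}$ and every unit vector $e$,
\begin{align}
v\,\cP(\ell^\gamma)&=-\gamma\ell^{\gamma+1}+O(\ell^3),\label{P1}\\
v\,\cP(v_{ee})&=-\beta^{-1}|\nabla v_e|^2+O(\ell q+\ell^3),\label{P2}\\
v\,\cP(\ell q)&=\ell q+O(\ell^3).\label{P3}
\end{align}
The implied constants do not depend on $K$, $\delta$ or $R$.
\end{lemma}

\begin{proof}
We only use \eqref{eq:k} and the bounds $\ell\le1$, $q\le2\ell$, $|D^2v|\le\ell$.

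By \eqref{eq:v}, $\cP v=-1+k|\nabla v|^2=-1+O(\ell)$. Hence, for any smooth function $\phi$,
\begin{equation}\label{eq:chain}
v\,\cP(\phi(v))=v\phi'\,\cP v-v^2\phi''q=-v\phi'+O\big(\ell\,|v\phi'|+\ell\,|v^2\phi''|\big).
\end{equation}
For $\phi=\ell^\gamma$ we have $v\phi'=\gamma\ell^{\gamma+1}$ and $v^2\phi''=O(\ell^{\gamma+1})$, which gives \eqref{P1}.

Differentiating \eqref{eq:v} once and twice in the direction $e$, we get
\begin{align}
\cP(v_e)&=-k'|\nabla v|^2v_e,\label{eq:ve}\\
\cP(v_{ee})&=-2k|\nabla v_e|^2-k'\big(4v_e\nabla v\cdot\nabla v_e+|\nabla v|^2v_{ee}\big)-k''|\nabla v|^2v_e^2 .\notag
\end{align}
After multiplication by $v$, the three terms of the last line are $-\beta^{-1}|\nabla v_e|^2+O(\ell^3)$, $O(\ell q)$ and $O(q^2)=O(\ell q)$. This is \eqref{P2}.

Finally, $\ell q=\omega(v)|\nabla v|^2$ with $\omega=\ell/v$. Here $v\omega'=(\ell^2-\ell)/v$ and $v^2\omega''=O(\ell/v)$. By \eqref{eq:chain} and \eqref{eq:ve},
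\[
v\,\cP\omega=\frac{\ell+O(\ell^2)}v,\qquad
\cP(|\nabla v|^2)=-2k'|\nabla v|^4-2\sum_{i,j}(\partial_{ij}v)^2=O(\ell^2).
\]
The product rule reads
\[
v\,\cP(\ell q)=|\nabla v|^2\,v\,\cP\omega+\ell\,\cP(|\nabla v|^2)-4v\omega'\,\nabla v\cdot D^2v\,\nabla v .
\]
The first term is $\ell q+O(\ell^2q)$, the second is $O(\ell^3)$, and the third is $O(\ell^2q)$. This is \eqref{P3}.
\end{proof}

\subsection{Conclusion of the proof of Proposition \ref{pr:trap}.}
Let $u_0$ satisfy \eqref{eq:H}, and let $t_1\in(0,T)$ be such that $u(t)\in\cSbar$ for all $t\in[0,t_1]$. We show that $u(t_1)\in\cS$.

\medskip
\noindent\emph{Step 1: The inequalities are strict for $|x|<R$. Choice of $K$ and $\delta$.}
Let $|x_1|<R$. Inequality \eqref{S1} is strict at $(x_1,t_1)$, because $v$ decreases in time.

Suppose that $q=2\ell$ at $(x_1,t_1)$. Then $\nabla v\neq0$ there, and $x_1$ is an interior maximum point of $|\nabla v|^2-2v\ell$ at time $t_1$. The gradient of this function vanishes at $x_1$, which means that
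\[
D^2v\,\nabla v=(\ell+\ell^2)\nabla v .
\]
This contradicts $D^2v\le\ell I$. So \eqref{S2} is strict.

Suppose that equality holds in \eqref{S3} at $(x_1,t_1)$. At this point we then have $D^2v\,e=(\beta\ell+\theta b)e$ for some unit vector $e$ and some sign $\theta=\pm1$. The function
\[
W=\theta(v_{ee}-\beta\ell)-b
\]
is nonpositive on $B_R\times[0,t_1]$ and vanishes at $(x_1,t_1)$, so $\cP W\ge0$ at that point. On the other hand, $|\nabla v_e|^2=(\beta\ell+\theta b)^2$ there, and $b^2\le4\ell^3$ by \eqref{eq:basic}. Lemma \ref{lem:P} therefore gives
\begin{align*}
v\,\cP(v_{ee}-\beta\ell)&=-\beta^{-1}(\beta\ell+\theta b)^2+\beta\ell^2+O(\ell q+\ell^3)=-2\theta\ell b+O(\ell q+\ell^3),\\
v\,\cP b&=-\tfrac32\ell^{5/2}+K\ell q+O(K\ell^3).
\end{align*}
Since $2\ell b\ge2\ell^{5/2}$, we conclude that
\[
0\le v\,\cP W\le-\tfrac12\ell^{5/2}+(C_1-K)\ell q+C_1K\ell^3,
\]
where $C_1\ge1$ depends only on $n$, $p$ and $\alpha$. We fix $K=C_1$, and then $\delta$ so small that \eqref{eq:basic} holds and $C_1^2\,\ell(\delta)^{1/2}<\frac12$. The right-hand side is then negative, a contradiction. So \eqref{S3} is strict.

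We now fix $R$ by Proposition \ref{pr:data}. This also fixes $U_0$.

\medskip
\noindent\emph{Step 2: The inequalities are strict for $|x|=R$. Choice of $\eta$.}
The reason is that the solution has too little time to move there. By \eqref{eq:basic}, $0<v(0,t_1)<\eta-t_1/2$, so
\begin{equation}\label{eq:short}
t_1<2\eta .
\end{equation}
Let $c=G(1+\sup_EU_0)$ and take $\eta\le\frac18\min(1,c)$. We have $v(\cdot,0)\ge c$ on $E$ by \eqref{eq:H}, and then $v\ge c-2t$ for $|x|=R/2$ by \eqref{eq:basic}. Thus $u\le g(c-2t)$ on the parabolic boundary of $E\times[0,t_1]$. As $g(c-2t)$ is a supersolution of \eqref{eq:u}, we obtain
\begin{equation}\label{eq:ext}
0<u\le g(c-2t)\le g(c/2)\qquad\text{on }E\times[0,t_1].
\end{equation}

Next we apply Lemma \ref{lem:heat} twice, on nested neighborhoods of the sphere $|x|=R$ contained in $E$. We first take $w=u-u_0$, for which $(\partial_t-\Delta)w=F(u)+\Delta u_0$. Both are bounded by \eqref{eq:ext} and \eqref{eq:H}, and the lemma gives in particular a bound on $\nabla u$. We then take $w=\partial_i(u-u_0)$, for which $(\partial_t-\Delta)w=F'(u)\partial_iu+\partial_i\Delta u_0$. With \eqref{eq:short} and \eqref{eq:H}, the outcome is
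\[
\sum_{j=0}^2\big|D^j\big(u(\cdot,t_1)-U_0\big)\big|\le C_2\sqrt\eta\qquad\text{for }|x|=R,
\]
where $C_2$ does not depend on $\eta$, $u_0$ or $t_1$. By Proposition \ref{pr:data}, $G(U_0)$ satisfies the strict inequalities \eqref{S1}--\eqref{S3} on this compact sphere. They depend continuously on the derivatives of order at most two. We can therefore fix $\eta$ so small that $v(\cdot,t_1)$ satisfies them on the sphere as well.

\medskip
\noindent\emph{Step 3: End of the proof.}
The set of times $t\in[0,T)$ such that $u(t)\in\cS$ is open in $[0,T)$ and contains $0$. If its complement had a least element $t_1$, we would have $u(t)\in\cSbar$ on $[0,t_1]$, and Steps 1 and 2 would give $u(t_1)\in\cS$. Hence $u(t)\in\cS$ for all $t\in[0,T)$. Now \eqref{eq:short} and \eqref{eq:ext} hold for every $t_1<T$, so $T\le2\eta$ and $u$ is bounded on $E\times[0,T)$. This proves Proposition \ref{pr:trap}, and with it Theorems \ref{th:ex} and \ref{th:st}. \qed

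\appendix
\section{Two elementary lemmas.}

\begin{lemma}[Asymptotics of $g$ and $k$]\label{lem:ode}
For $0<v\le1/e$, the estimates \eqref{eq:k} hold, and
\begin{equation}\label{eq:g1}
\frac{g'(v)}{g(v)}=\frac1v\Big(-\frac1{p-1}+O(\ell)\Big).
\end{equation}
Moreover,
\begin{equation}\label{eq:g2}
g(v)\sim\big((p-1)v\big)^{-\frac1{p-1}}\Big(\frac{2|\ln v|}{p-1}\Big)^{-\frac\alpha{p-1}}\quad\text{as }v\to0 .
\end{equation}
\end{lemma}

\begin{proof}
By continuity, it is enough to consider $v\to0$, that is, $u=g(v)\to\infty$. Direct differentiation gives
\[
\frac{uF'(u)}{F(u)}=p+O\Big(\frac1{\ln u}\Big),\qquad u^jF^{(j)}(u)=O(F(u))\quad(j=1,2,3).
\]
In particular $(u/F)'=-\big(p-1+O(1/\ln u)\big)/F$. Integrating over $(u,\infty)$, we find
\[
u^{1-p}\ln^{-\alpha}(u^2+2)=\frac u{F(u)}=\Big(p-1+O\Big(\frac1{\ln u}\Big)\Big)v .
\]
Taking logarithms shows that $|\ln v|\sim(p-1)\ln u$. The same identity then gives \eqref{eq:g2}, and also $vF(u)/u=\frac1{p-1}+O(\ell)$, which is \eqref{eq:g1}. Finally, since $g'=-F(g)$ and $F/u=O(1/v)$,
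\begin{gather*}
vk=\frac{vF}u\cdot\frac{uF'}F=\frac p{p-1}+O(\ell),\\
k'=-FF''=O(v^{-2}),\qquad k''=F(F'F''+FF''')=O(v^{-3}).
\end{gather*}
This is \eqref{eq:k}.
\end{proof}

\begin{lemma}[Interior estimate for short times]\label{lem:heat}
Let $\Omega'\Subset\Omega$ be bounded open sets and $0<t_1\le1$. Let $w$ be smooth on $\Omega\times[0,t_1]$, with $w(\cdot,0)=0$ and $|w|+|\partial_tw-\Delta w|\le M$. Then
\[
|w|+|\nabla w|\le C(\Omega,\Omega')\,M\sqrt t\qquad\text{on }\Omega'\times[0,t_1].
\]
\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $\overline{\Omega'}$, and apply Duhamel's formula to
\[
(\partial_t-\Delta)(\chi w)=\big[\chi(\partial_tw-\Delta w)+w\Delta\chi\big]-2\operatorname{div}(w\nabla\chi).
\]
In this proof the constants may depend on $\chi$ and $\Omega'$. The bracket is $O(M)$. On $L^\infty$, the operators $e^{t\Delta}$ and $\nabla e^{t\Delta}$ have norms $1$ and $O(t^{-1/2})$, so the bracket contributes $O(M\sqrt t)$ to $|w|+|\nabla w|$. In the last term we move the divergence onto the heat kernel. The support of $\nabla\chi$ is at a positive distance from $\Omega'$, and at such distances the first and second derivatives of the kernel are bounded uniformly in time. This term therefore contributes $O(Mt)$.
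\end{proof}

\end{document}
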